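\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\fram}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{A note on small Cohen-Macaulay algebras and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bhatt's theorem that certain normal cones in characteristic $p$ have no module-finite Cohen-Macaulay extension. The proof is a calculation with one \v{C}ech cocycle of power series: we take a determinant and factor it. It also shows that the rank of a Cohen-Macaulay extension of a normal cone annihilates the intermediate Witt vector cohomology of the base.
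\end{abstract}

\maketitle

\section{Introduction}

If a normal local $\Q$-algebra is not Cohen-Macaulay (CM), then no finite extension is CM either, because the trace splits the extension. In characteristic $p$, the union of all finite extension domains of an excellent local domain is a big CM algebra, by Hochster and Huneke \cite{HH}. One may therefore hope that a single finite extension suffices.

\begin{definition}
A {\em small CM algebra} over a noetherian ring $R$ is a module-finite ring extension $R \subset S$ in which $S$ is a CM ring.
\end{definition}

Sannai and Singh \cite[Example 5.3]{SS} showed that the graded form of this hope fails. Bhatt then ruled out all finite extensions, graded or not, for a large class of cones.

\begin{theorem}[Bhatt \cite{Bhatt}]
\label{thm:main}
Let $A$ be a normal projective variety over a perfect field $k$ of characteristic $p>0$, and let $L$ be an ample line bundle on $A$. Write $(\widehat{R},\fram)$ for the completion of $R=\bigoplus_{n\ge 0}H^0(A,L^n)$ at its homogeneous maximal ideal. If $H^i_\rig(A)_{<1}\neq 0$ for some $i$ with $0<i<\dim(A)$, then there is no small CM algebra over $\widehat{R}$.
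\end{theorem}

Normality is tacit in the statement in \cite{Bhatt}: it appears in the abstract and is used in the proof. Without it the statement is false (Example \ref{ex:nodal}). Remark \ref{rmk:nonnormal} gives a version valid for every projective variety. We deduce Theorem \ref{thm:main} from the following more precise statement.

\begin{theorem}
\label{thm:rank}
Let $A$, $L$ and $\widehat{R}$ be as above, let $S$ be a module-finite $\widehat{R}$-algebra of rank $r$, and let $i\geq 1$. If $H^{i+1}_\fram(S)=0$, then $r\cdot H^i(A,W\calO_A)=0$.
\end{theorem}

The only earlier proof of Theorem \ref{thm:main} that we know is Bhatt's; the later papers \cite{ST,Xie} use the theorem as an input. His proof, in the arXiv version to which we refer throughout, compares the local cohomology of $W\calO$ on the cone, on its completion, and on a normal finite cover. It uses derived limits and their $\lim^1$ terms, excision for the completion, and a trace of Suslin-Voevodsky type for representable \'etale sheaves, imported from \cite[Proposition 6.2]{BhattGrp}. The proof below needs none of these, and it allows $S$ to be non-normal or non-reduced. Both proofs use the comparison theorem of \cite{BBE} to translate the hypothesis on rigid cohomology. That theorem says nothing about cones or finite extensions, and the proof of Theorem \ref{thm:rank} does not use it.

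The choice of Witt vector cohomology as the obstruction, and the plan of controlling it by a transfer, are Bhatt's. Our tools are also classical. The determinant of power series is the trace on big Witt vectors used by R\"ulling \cite{Rul} and, over a normal base, by R\"ulling and Saito \cite{RS}. Lemma \ref{lem:factor} is the formal Birkhoff factorisation familiar from the Contou-Carr\`ere symbol \cite{CC,APR}. Studying Witt vector cohomology through deformations of $\mathbf{G}_m$-cohomology classes goes back to Artin and Mazur \cite{AM}. Our contribution is to combine these into a direct argument on cocycles.

\subsection*{A summary of the proof}
Suppose that $A$ is an abelian surface and that $S$ is a local CM extension of $\widehat{R}$ of rank $r$. A non-constant formal arc through the origin of the dual surface is a deformation of the trivial line bundle, given by a $1$-cocycle $z$ with values in $1+T\calO_A[[T]]$. Since $S$ has depth $3$, this deformation becomes trivial on the punctured spectrum of $S$. The determinant of a trivialisation trivialises $z^r$ on the punctured spectrum of $\widehat{R}$. It may have poles in the cone coordinate $t$, but these can be factored out, and setting $t=0$ then trivialises $z^r$ on $A$. This is impossible, as multiplication by $r$ is an isogeny of the dual surface. The general proof is the same calculation with an $i$-cocycle.

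\subsection*{Notation}
Rings are commutative and varieties are integral. The rank of a module $M$ over a domain with fraction field $F$ is $\dim_F(M\otimes F)$. For a ring $E$, we write $W(E)$ for the additive group of $p$-typical Witt vectors and
\[ \Lambda(E)=1+TE[[T]] \]
for the multiplicative group of power series with constant term $1$. If $J\subset E$ is an additive subgroup closed under multiplication, then $\Lambda(J)=1+TJ[[T]]$ is a subgroup of $\Lambda(E)$.

A {\em diagram} $G$ of abelian groups, or of rings, is a family $G_I$ indexed by the non-empty subsets $I\subset\{0,\dots,d\}$, with compatible maps $G_I\to G_{I'}$ for $I\subset I'$. Its \v{C}ech complex has terms $C^j(G)=\prod_{|I|=j+1}G_I$, the usual alternating differential $\delta$, and cohomology $\check{H}^j(G)$. Functors are applied to diagrams termwise.

\section{Proof}

\subsection{Remarks on power series}

The first two statements convert the hypothesis of Theorem \ref{thm:main} into one about power series.

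\begin{theorem}[Berthelot-Bloch-Esnault {\cite[Theorem 1.1]{BBE}}]
\label{thm:bbe}
For a proper scheme $A$ over a perfect field of characteristic $p$, there is a functorial isomorphism $H^i_\rig(A)_{<1}\simeq H^i(A,W\calO_A)\otimes\Q$.
\end{theorem}

\begin{lemma}
\label{lem:ah}
As a functor on $\Z_{(p)}$-algebras, $W$ is a direct summand of $\Lambda$.
\end{lemma}
\begin{proof}
This is classical (cf.\ \cite[Chapter V, \S 3]{SerreBook}), and we recall the maps. The Artin-Hasse series $\AH(T)=\exp\big(\sum_{m\geq 0}T^{p^m}/p^m\big)$ has coefficients in $\Z_{(p)}$, and every $f\in\Lambda(E)$ is uniquely a product $\prod_{n\geq 1}(1-c_nT^n)^{-1}$. Put
\[ e(a_0,a_1,\dots)=\prod_{j\geq 0}\AH(a_jT^{p^j}), \qquad q(f)=(c_1,c_p,c_{p^2},\dots). \]
That $e$ and $q$ are homomorphisms with $qe=\mathrm{id}$ amounts to polynomial identities, which may be checked over $\Q$-algebras. There they hold because $Te(a)'/e(a)=\sum_m w_m(a)T^{p^m}$, while the coefficient of $T^{p^m}$ in $Tf'/f$ is $w_m(q(f))$; here $w_m$ is the $m$-th ghost component.
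\end{proof}

The next three lemmas are the three steps of the argument. The first solves a multiplicative equation one power of $T$ at a time.

\begin{lemma}
\label{lem:solve}
Let $E$ be a diagram of rings and let $i\geq 1$. If $\check{H}^i(E)=0$, then $\check{H}^i(\Lambda E)$ is trivial.
\end{lemma}
\begin{proof}
Let $z\in C^i(\Lambda E)$ be a cocycle with $z\equiv 1+cT^n \bmod T^{n+1}$. Multiplying such series adds their $T^n$-coefficients, so $c$ is a cocycle. Write $c=\delta b_n$. Then $z/\delta(1+b_nT^n)$ is a cocycle congruent to $1$ modulo $T^{n+1}$. Starting from $n=1$ and repeating, we get $z=\delta\big(\prod_{n\geq 1}(1+b_nT^n)\big)$.
\end{proof}

The second descends from a finite extension.

\begin{lemma}
\label{lem:det}
Let $D$ be a normal domain with fraction field $F$, and let $E$ be a module-finite $D$-algebra of rank $r$. For $f\in\Lambda(E)$, let $N(f)$ be the determinant of multiplication by $f$ on the free $F[[T]]$-module $(E\otimes_D F)[[T]]$. Then $N$ is a homomorphism $\Lambda(E)\to\Lambda(D)$, compatible with localisation of $D$, and $N(f)=f^r$ for $f\in\Lambda(D)$.
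\end{lemma}
\begin{proof}
Everything is clear except that $N(f)$ has coefficients in $D$. The elements of $E$ act on $E\otimes_D\overline{F}$ by commuting operators, so they are all triangular in a suitable basis. The diagonal entries are $D$-algebra maps $\chi_1,\dots,\chi_r:E\to\overline{F}$, and $N(f)=\prod_j\chi_j(f)$. The coefficients of $N(f)$ are thus integral over $D$. As they lie in $F$, they lie in $D$.
\end{proof}

The third will remove poles.

\begin{lemma}
\label{lem:factor}
Suppose that a ring $D$ is the direct sum of additive subgroups $D^-$ and $D^+$, each closed under multiplication. Then every $f\in\Lambda(D)$ is uniquely a product $f^-f^+$ with $f^\pm\in\Lambda(D^\pm)$.
\end{lemma}
\begin{proof}
Uniqueness holds because $\Lambda(D^-)\cap\Lambda(D^+)=\{1\}$. If $f\equiv 1+cT^n \bmod T^{n+1}$, write $c=c^-+c^+$ with $c^\pm\in D^\pm$. Dividing $f$ by $(1+c^-T^n)(1+c^+T^n)$ makes it congruent to $1$ modulo $T^{n+1}$. Repeat, and collect the factors of each sign.
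\end{proof}

\subsection{The main theorem}

We first write the completed cone in coordinates.

\begin{notation}
\label{not:cone}
Let $d=\dim(A)$. Then $R$ is a finitely generated normal graded domain of dimension $d+1$ with $\Proj(R)=A$. Its completion $\widehat{R}=\prod_{n\geq 0}R_n$ is again a normal domain, by excellence \cite[\S 32]{Mat}. Choose a homogeneous system of parameters $x_0,\dots,x_d$ of $R$, put $x_I=\prod_{j\in I}x_j$, and define diagrams of rings $B\subset D\to E$ by
\[ B_I=R[1/x_I]_0,\qquad D_I=\widehat{R}[1/x_I],\qquad E_I=S[1/x_I]. \]
The \v{C}ech description of local cohomology gives $\check{H}^i(E)=H^{i+1}_\fram(S)$ for $i\geq 1$. The $\Spec(B_I)$ are the members of an affine cover of $A$ and their intersections. Since $W\calO_A$ has no higher cohomology on affine opens,\footnote{This standard fact also follows from Lemmas \ref{lem:ah} and \ref{lem:solve} by Cartan's criterion.} we have $\check{H}^i(WB)=H^i(A,W\calO_A)$.

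Let $K$ be the function field of $A$ and let $t$ be a non-zero rational section of $L$. Then $R_n\subset Kt^n$, so $\widehat{R}\subset K[[t]]$ and $D_I\subset K((t))$. An element of $D_I$ is a series $\sum_{n \geq 0} x_I^{-m}f_n$ with $f_n\in R_n$. Each term of this series lies in $R[1/x_I]\subset D_I$, and only finitely many have negative degree. Hence
\[ D_I=D_I^-\oplus D_I^+,\qquad\text{where}\quad D_I^-=D_I\cap t^{-1}K[t^{-1}]\quad\text{and}\quad D_I^+=D_I\cap K[[t]]. \]
Both summands are closed under multiplication. Setting $t=0$ is a ring map $\varepsilon:D_I^+\to B_I$ which is the identity on $B_I$. All of this is compatible with the inclusions $D_I\subset D_{I'}$.
\end{notation}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By Lemma \ref{lem:ah}, it suffices to show that $z^r$ is a coboundary for every cocycle $z\in C^i(\Lambda B)$. Since $\check{H}^i(E)=0$, Lemma \ref{lem:solve} shows that the image of $z$ in $C^i(\Lambda E)$ is $\delta u$ for some $u\in C^{i-1}(\Lambda E)$. Apply Lemma \ref{lem:det} to each map $D_I\to E_I$, and factor $N(u)=v^-v^+$ by Lemma \ref{lem:factor}. This gives
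\[ z^r=\delta N(u)=\delta v^-\cdot\delta v^+,\qquad v^\pm\in C^{i-1}(\Lambda D^\pm). \]
The left side has coefficients in $B\subset D^+$, so uniqueness of the factorisation gives $z^r=\delta v^+$. Setting $t=0$, we obtain $z^r=\delta\,\varepsilon(v^+)$ with $\varepsilon(v^+)\in C^{i-1}(\Lambda B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $S$ is a small CM algebra over $\widehat{R}$. As $\widehat{R}$ is complete, $S$ is a finite product of local rings. Replace $S$ by a factor of rank $r>0$. Then $S$ is a CM local ring of dimension $d+1$, so $H^{i+1}_\fram(S)=0$ for $0<i<d$. For these $i$, Theorem \ref{thm:rank} gives $H^i(A,W\calO_A)\otimes\Q=0$. By Theorem \ref{thm:bbe}, this contradicts the hypothesis.
\end{proof}

\begin{remark}
One cannot replace the factorisation by taking the $t^0$-part of each coefficient, since that operation is not a homomorphism: consider $(1+t^{-1}T)(1+tT)$. In characteristic $0$, the logarithm turns $N$ into the trace and $f\mapsto\varepsilon(f^+)$ into the constant term. The calculation above then reduces to the classical trace argument.
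\end{remark}

The next example shows that normality cannot be omitted from Theorem \ref{thm:main}.

\begin{example}
\label{ex:nodal}
Let $C$ be the nodal plane cubic obtained by gluing two rational points of $\P^1$, with normalisation $\nu:\P^1\to C$. Take $A=C\times\P^1$ and $L=\calO(1)\boxtimes\calO(1)$. The exact sequence
\[ 0\to W\calO_C\to\nu_*W\calO_{\P^1}\to W(k)\to 0 \]
embeds $W(k)$ in $H^1(C,W\calO_C)$. As $C$ is a retract of $A$, we get $H^1_\rig(A)_{<1}\neq 0$. However, the section ring of $(\P^1\times\P^1,\calO(3,1))$ is a finite extension of $R$. It is CM, since it is normal and $H^1(\P^1\times\P^1,\calO(3n,n))=0$ for all $n\in\Z$. Its completion is a small CM algebra over $\widehat{R}$.
\end{example}

\begin{remark}
\label{rmk:nonnormal}
Let $A$ be any projective variety, with normalisation $\nu:A'\to A$. Then Theorem \ref{thm:rank} holds with the conclusion that $r$ kills $\nu^*H^i(A,W\calO_A)$. Indeed, the section ring $R'$ of $(A',\nu^*L)$ is finite over $R$, so the $x_j$ are also parameters for $R'$. Solve $z=\delta u$ over $S$ as before, and map $u$ to $S\otimes_{\widehat{R}}\widehat{R'}$, which has rank $r$ over the normal domain $\widehat{R'}$. The rest of the proof shows that $\nu^*z^r$ is a coboundary on $A'$. Consequently, $\widehat{R}$ has no small CM algebra whenever $\nu^*$ is non-zero on $H^i_\rig(A)_{<1}$ for some $0<i<\dim(A)$.
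\end{remark}

\begin{remark}
Lemmas \ref{lem:ah}, \ref{lem:solve} and \ref{lem:det} do not involve the grading, and Lemma \ref{lem:solve} applies equally to augmented \v{C}ech complexes. Thus, let $(D,\fram)$ be any normal noetherian local $\F_p$-algebra, and let $S$ be a module-finite $D$-algebra of rank $r$ with $H^j_\fram(S)=0$ for some $j \geq 1$. The first two steps of the proof show that $r$ kills $H^j_\fram(\Spec(D),W\calO)$. For normal rings, this recovers Bhatt's closing observation in \cite{Bhatt} that a ring with a small CM algebra is Witt Cohen-Macaulay.
\end{remark}

\end{document}
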